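\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\title{A sharp lower bound on small eigenvalues\\ in terms of separating lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a closed hyperbolic surface of genus $g$, and let $L_j$ be the least length of a multigeodesic cutting $S$ into $j+1$ pieces. For every $1\le k\le 2g-3$ we bound the $k$-th Laplace eigenvalue $\lambda_k$ from below by an explicit function of $L_1,\dots,L_{2g-3}$. Up to a universal constant, the bound is attained for every $g$, every $k$ and every prescribed convex sequence $(L_j)$ with increments in $(0,1]$. It implies that
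\[
\lambda_k\ge \frac{c\,(k-m)^2}{I_m(S)\,g^2}\quad\text{for all } 0\le m<k,\qquad\text{where}\quad I_m(S)=1+\frac1g\sum_{j=m+1}^{2g-3}\frac1{L_j-L_{j-1}}\,.
\]
The case $m=0$ already contains the lower bound of Gross, Lachman and Nachmias, and we improve their heat kernel estimate accordingly. We also prove that $\lambda_k\ge cL_k/g^2$ with $c$ independent of both $g$ and $k$. This is optimal for $k\le(2-\eps)g$, which answers in the negative the question of Wu and Xue whether $\lambda_k\ge ckL_k/g^2$.
\end{abstract}

\section{Introduction}

Let $S$ be a closed, connected, orientable hyperbolic surface of genus $g\ge2$, with Laplace eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, and put $n=2g-3$. Pinching geodesics can bring $\lambda_1,\dots,\lambda_n$ arbitrarily close to zero \cite[Chapter 8]{Bus}, whereas $\lambda_{n+1}>1/4$ always \cite{OR}. Gross, Lachman and Nachmias \cite{GLN} proved that for $1\le k\le n$,
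\begin{equation}\label{eq:GLN}
\lambda_k\ge\frac{ck^2}{I(S)g^2}\,,\qquad\text{where}\quad I(S)=\frac1{\vol(S)}\int_S\frac{dx}{\mathrm{Inj}(x)^2\wedge1}\,.
\end{equation}
This bound charges every short geodesic to every eigenvalue, whether or not that geodesic helps to disconnect $S$. We replace it by a bound that depends on the cost of cutting $S$ into each possible number of pieces, and we show that this dependence is the correct one.

A \emph{multigeodesic} is a finite, possibly empty, union of disjoint simple closed geodesics. Its \emph{pieces} are the components of its complement. For $0\le j\le n$ let $L_j$ be the least length of a multigeodesic with at least $j+1$ pieces, and set
\[
\delta_0=0,\qquad \delta_j=L_j-L_{j-1}>0\quad(1\le j\le n).
\]
For $0\le m<k\le n$ let
\begin{equation}\label{eq:H}
H_{m,k}(S)=\min_x\bigg\{\sum_{j=m+1}^n\delta_jx_j^2+\Big(k-m-\sum_{j=m+1}^nx_j\Big)\bigg\},
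\end{equation}
where $x$ ranges over the sequences $1\ge x_{m+1}\ge\dots\ge x_n\ge0$ with sum at most $k-m$. Finally, let
\[
\Lambda_k(S)=\max\Big\{\frac{H_{m,k}(S)}{n-m}\ :\ 0\le m<k,\ \delta_m\le1\Big\}.
\]
The value $m=0$ is always allowed, and it is the only one needed when $k<g$.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that every closed hyperbolic surface $S$ of genus $g\ge 2$ satisfies
\begin{equation}\label{eq:main}
\lambda_k\ge c\,\Lambda_k(S)\qquad\text{for } 1\le k\le 2g-3.
\end{equation}
In particular, for all $0\le m<k\le 2g-3$,
\begin{equation}\label{eq:trim}
\lambda_k\ge\frac{c\,(k-m)^2}{I_m(S)\,g^2}\,,\qquad\text{where}\quad I_m(S)=1+\frac1g\sum_{j=m+1}^{n}\frac1{\delta_j}\,.
\end{equation}
\end{theorem}

The same method bounds $\lambda_k$ in terms of $L_k$ alone.

\begin{theorem}\label{thm:SWY}
There is a universal constant $c>0$ such that, for $S$ and $k$ as above,
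\[
\lambda_k\ge\frac{cL_k}{g^2}\,,\qquad\text{and if $L_k\le1$ then}\qquad \lambda_k\ge\frac{cL_k}{g+(2g-2-k)^2}\,.
\]
\end{theorem}

From \eqref{eq:trim} we derive an estimate for the heat kernel $p_t$ of $S$.

\begin{theorem}\label{thm:heat}
There is a universal constant $C$ such that for all $t\ge1$ and $0\le m<2g-3$,
\[
\frac1{\vol(S)}\int_S\Big|p_t(x,x)-\frac1{\vol(S)}\Big|\,dx\le C\bigg(\frac mg+\sqrt{\frac{I_m(S)}t}+e^{-t/4}\log\big(2I(S)\big)\bigg).
\]
\end{theorem}

\begin{remark*}
A universal constant is independent of the surface, of its genus and of all indices. The notation $A\lesssim B$ means $A\le CB$ with $C$ universal, and $A\asymp B$ means $A\lesssim B\lesssim A$.
\end{remark*}

Theorem~\ref{thm:main} remains optimal when all $2g-3$ separating lengths are prescribed, in the following sense.

\begin{theorem}\label{thm:sharp}
Let $g\ge2$, $1\le k\le n$ and $0<a_1\le\dots\le a_n\le1$. There is a closed hyperbolic surface $S$ of genus $g$ with $\delta_j=a_j$ for $1\le j\le n$ and $\lambda_k\lesssim\Lambda_k(S)$.
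\end{theorem}

We deduce in Section~\ref{sec:sharp} that the second bound of Theorem~\ref{thm:SWY} is optimal for all $g$ and $k$. The first is optimal for $k\le(2-\eps)g$, up to a constant depending on $\eps$. We do not determine the best constant when $k=2g-o(g)$ and $L_k>1$.

To compare Theorem~\ref{thm:main} with \eqref{eq:GLN}, note that $\delta_j$ is at least the length of the $j$-th shortest simple closed geodesic, so that
\[
I_m(S)\le I_0(S)\lesssim I(S)
\]
(Lemma~\ref{lem:incr}). Thus the case $m=0$ of \eqref{eq:trim} implies \eqref{eq:GLN}, and the case $m=0$ of Theorem~\ref{thm:heat} implies the bound $C\sqrt{I(S)/t}$ of \cite[Theorem 2]{GLN}. The gain can be arbitrarily large. A single very short geodesic makes \eqref{eq:GLN} degenerate for all $k$, while the $m$ shortest geodesics play no role in our upper bound on $I_m(S)$. For another example, if $\delta_j=(j/n)^2$, then \eqref{eq:GLN} gives at best the order $k^2/g^3$, and \eqref{eq:trim} with $m=\lfloor k/2\rfloor$ gives $k^3/g^3$.

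\subsection{Related work}

The lengths $L_k$ were introduced by Schoen, Wolpert and Yau \cite{SWY}, who proved $\lambda_k\ge\alpha_k(g)L_k$ for some $\alpha_k(g)>0$. Wu and Xue \cite{WX} showed that the best $\alpha_1(g)$ has order $g^{-2}$. He and Wu \cite{HW} did the same for $\alpha_2(g)$, and noted that their argument applies to any fixed $k$. They also record the question of Wu and Xue whether
\begin{equation}\label{eq:question}
\lambda_k\gtrsim kL_k/g^2\qquad\text{for all }1\le k\le 2g-3,
\end{equation}
and describe as unsolved the case where $k$ depends on $g$. Theorem~\ref{thm:SWY} and Section~\ref{sec:sharp} show that \eqref{eq:question} is false, and that the best $\alpha_k(g)$ has order $g^{-2}$ throughout the range $k\le(2-\eps)g$.

He, Wu and Zhang \cite[Theorem 1.2]{HWZ} bound the multiplicity of an eigenvalue $\lambda<1/4$ by $C(\eps)g\sqrt\lambda+24N_\eps$, for $\eps$ small in terms of $1/4-\lambda$. Here $N_\eps$ is the number of pieces into which the geodesics shorter than $2\eps$ cut $S$. By Lemma~\ref{lem:incr} we have $\delta_j\ge2\eps$ for $j\ge N_\eps$. So for $\eps\le 1/2$ and $\lambda\le1/4$, inequality \eqref{eq:trim} bounds the total number of eigenvalues in $[0,\lambda]$ by $Cg\sqrt{\lambda/\eps}+N_\eps$.

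\subsubsection{Discrete analogue}

Small eigenvalues of surfaces have long been compared with those of weighted graphs; see for instance \cite{Bur}. A \emph{network} is a finite set $V$ with masses $\mu(v)>0$ and symmetric conductances $c(v,w)\ge0$. Its eigenvalues $0=\lambda_0(V)\le\lambda_1(V)\le\cdots$ are those of the form
\[
\E(u)=\sum_{\{v,w\}}c(v,w)\,|u(v)-u(w)|^2
\]
on $\ell^2(V,\mu)$. Our results rest on the following inequality.

\begin{theorem}\label{thm:network}
For every network and every $0\le k<|V|$ there are functions $u_0,\dots,u_k:V\to[0,1]$ with disjoint supports, each attaining the value $1$, such that
\[
\sum_{i=0}^k\E(u_i)\le 10^5\,\lambda_k(V)\,\mu(V).
\]
\end{theorem}

This is a relative of the higher-order Cheeger inequalities of Lee, Oveis Gharan and Trevisan \cite{LOT}, from whom we take the idea of clustering the spectral embedding and using its isotropy. Li \cite{Li} recently obtained the optimal loss $\sqrt{\log k}$ in those inequalities with no shift of the index, by an argument that, like ours, counts local eigenvalues. Hua, M\"unch and Wang \cite{HMW} prove capacitary versions with a loss polynomial in $k$. These results control each part relative to its own mass. Theorem~\ref{thm:network} controls only the total energy, and in return loses nothing in either the index or the constant. We need the exact index because $L_k/L_{k-1}$ can be arbitrarily large.

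\subsection{Chains and their resistance}

Call $Y$ \emph{admissible} if it is a compact, connected, orientable hyperbolic surface whose boundary, possibly empty, consists of closed geodesics of length at most $1$. We write $0=\lambda_0(Y)<\lambda_1(Y)\le\cdots$ for its Neumann eigenvalues. Multigeodesics in $Y$ are required to avoid $\partial Y$. For a proper subset $A\subset Y$, the symbol $\partial A$ denotes the frontier of $A$ in $Y$.

\begin{definition}[Chains]
A \emph{region} of $Y$ is the closure of the union of some, but not all, of the pieces of a multigeodesic. A \emph{chain} is a finite, possibly empty, set $\A$ of regions that is totally ordered by inclusion. Its \emph{resistance} is
\[
R(\A)=\sum_{A\in\A}\frac1{\ell(\partial A)}\,,
\]
where $\ell$ denotes length. Two chains are \emph{disjoint} if every member of one and every member of the other have disjoint interiors.
\end{definition}

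Theorems~\ref{thm:main} and~\ref{thm:SWY} are both deduced from the next statement.

\begin{theorem}\label{thm:chains}
Let $Y$ be admissible, let $k\ge1$ and suppose that $\lambda_k(Y)\le1/8$. Then there are pairwise disjoint chains $\A_0,\dots,\A_k$ in $Y$ such that
\[
\sum_{i=0}^k\frac1{R(\A_i)\vee1}\le C_0\,\lambda_k(Y)\,\vol(Y),
\]
where $C_0$ is a universal constant.
\end{theorem}

\begin{remark}
As in \cite{GLN}, one may picture a geodesic of length $\ell$ as a resistor of resistance $1/\ell$. The geodesics that bound one region are then wired in parallel, and the members of a chain in series. Theorem~\ref{thm:chains} says that a very small $\lambda_k$ forces $k+1$ parts of the surface to be well insulated from one another. The variable $x_j$ in \eqref{eq:H} is the voltage drop across one member of a chain when a unit voltage is applied to the whole chain.
\end{remark}

\subsection*{Organization}
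Section~\ref{sec:prelim} collects the facts from hyperbolic geometry that we use. Theorems~\ref{thm:network} and~\ref{thm:chains} are proved in Section~\ref{sec:chains}, and Theorems~\ref{thm:main} and~\ref{thm:SWY} in Section~\ref{sec:lower}. Section~\ref{sec:heat} treats the heat kernel, and Section~\ref{sec:sharp} contains the examples.

\section{Geometric preliminaries}\label{sec:prelim}

A closed geodesic $\gamma$ determines a hyperbolic cylinder $\HH/\langle\gamma\rangle$. In Fermi coordinates $(\rho,\theta)\in\R\times\R/\mathbb Z$ its metric is
\begin{equation}\label{eq:fermi}
d\rho^2+\ell(\gamma)^2\cosh^2(\rho)\,d\theta^2 .
\end{equation}
By the collar lemma \cite[Section 4.1]{Bus}, the simple closed geodesics of length at most $1$ in a closed surface have disjoint embedded collars $\{|\rho|\le1\}$. By doubling, the boundary components of an admissible surface have disjoint half-collars $\{0\le\rho\le1\}$. The area of a piece of a multigeodesic is a positive multiple of $2\pi$, so a multigeodesic in $S$ has at most $n+1$ pieces. We write $\|\cdot\|$ for the $L^2$ norm.

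We quote two further results. The first is from \cite[Section 2]{GLN}: if $\mathcal S$ is the set of the (at most $3g-3$) simple closed geodesics of $S$ of length at most $2\sinh^{-1}(1)$, then
\begin{equation}\label{eq:I}
I(S)\asymp1+\frac1g\sum_{\gamma\in\mathcal S}\frac1{\ell(\gamma)}\,.
\end{equation}
The second is Parlier's form of Bers' theorem.

\begin{lemma}[{\cite[Theorem 1.1]{Par}}]\label{lem:parlier}
A hyperbolic surface $X$ of finite area, with possibly empty geodesic boundary, has a pants decomposition in which every curve has length at most $\max\{\ell(\partial X),\vol(X)\}$.
\end{lemma}

\begin{lemma}\label{lem:incr}
Let $1\le j\le n$ and let $\sigma$ be a multigeodesic realizing $L_j$. Then $\sigma$ has exactly $j+1$ pieces and at least $j$ components, each of length at most $\delta_j$. Consequently $I_0(S)\lesssim I(S)$.
\end{lemma}

\begin{proof}
Deleting a geodesic $\gamma$ from a multigeodesic lowers the number of pieces by at most one. So $\sigma$ has at least $j$ components, it has exactly $j+1$ pieces by minimality, and $L_{j-1}\le L_j-\ell(\gamma)$ for each component $\gamma$. Hence $\delta_j$ is at least the length of the $j$-th shortest simple closed geodesic. This gives $\sum_{j=1}^n1/\delta_j\le n+\sum_{\gamma\in\mathcal S}1/\ell(\gamma)$, and \eqref{eq:I} finishes the proof.
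\end{proof}

An admissible surface $Y$ decomposes into pairs of pants. Up to a null set, each pair of pants is the union of two ideal triangles spiralling towards its boundary \cite[Section 3.9]{Thu}. Fix such a decomposition. Let $V$ be the set of its open triangles, each of area $\pi$, and let $\Pi$ be the orthogonal projection of $L^2(Y)$ onto the functions that are constant on each triangle. The use of triangles to bound eigenvalues from below goes back to Buser \cite[Chapter 8]{Bus}.

\begin{lemma}\label{lem:poincare}
Every smooth $f:Y\to\R$ satisfies $\|f-\Pi f\|^2\le4\|\nabla f\|^2$.
\end{lemma}

\begin{proof}
The double of an ideal triangle $T$ is the thrice-punctured sphere, which has no spectrum in $(0,1/4)$; see e.g.\ \cite{OR}. The even extension of $(f-\Pi f)|_T$ to the double is bounded, Lipschitz and of mean zero. Hence $\int_T(f-\Pi f)^2\le4\int_T|\nabla f|^2$. Now sum over $T\in V$.
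\end{proof}

The last lemma of this section straightens several sets at the same time.

\begin{lemma}\label{lem:straight}
Let $\tau$ be a finite union of disjoint smooth simple closed curves in the interior of an admissible surface $Y$. To each open set $X\subseteq Y$ whose frontier is a union of components of $\tau$ one can assign a set $X^*$, which is $\emptyset$, $Y$ or a region, so that the following hold.
\begin{enumerate}
\item[(1)] If $X_1\subseteq X_2$ then $X_1^*\subseteq X_2^*$. If $X_1\cap X_2=\emptyset$ then $X_1^*$ and $X_2^*$ have disjoint interiors.
\item[(2)] If $X^*$ is a region, each component of $\partial X^*$ is freely homotopic to a component of $\partial X$.
\item[(3)] If $X^*=\emptyset$, every Lipschitz function $h$ that vanishes outside $X$ satisfies $\|h\|\le2\|\nabla h\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard facts on isotopy of simple closed curves in \cite[Section 1.6 and Appendix]{Bus}. The interior closed geodesics that are homotopic to components of $\tau$ form a multigeodesic $\tau^*$. Group the non-contractible components of $\tau\cup\partial Y$ by free homotopy class. The curves in one class are parallel, so they lie in a closed annulus bounded by the two outermost ones; the annulus degenerates to a curve if the class has one member. These annuli are disjoint. The components of their complement correspond, by an isotopy, to the pieces of $\tau^*$. Under this correspondence the two sides of the annulus of a geodesic $\gamma\subseteq\tau^*$ match the two sides of $\gamma$.

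Each contractible component of $\tau$ bounds a closed disc that misses all the non-contractible ones, and the maximal such discs are disjoint. For a piece $Z$ of $\tau^*$, let $\hat Z$ be the corresponding component with these discs removed. It is connected and misses $\tau$, so it is either contained in $X$ or disjoint from $X$. Define $X^*$ as the closure of the union of the pieces $Z$ with $\hat Z\subseteq X$. Property (1) is immediate.

A geodesic $\gamma\subseteq\partial X^*$ lies between pieces $Z_1,Z_2$ with $\hat Z_1\subseteq X$ and $\hat Z_2\cap X=\emptyset$. Join $\hat Z_1$ to $\hat Z_2$ by a path that crosses the annulus of $\gamma$ and avoids the discs. This path meets $\partial X$, and every curve of $\tau$ that it meets is homotopic to $\gamma$. This proves (2).

In (3), the function $h$ vanishes on the closure of every $\hat Z$. The rest of $Y$ is a disjoint union of discs and non-contractible annuli $D$, and $h$ vanishes on the frontier of each. Lift $D$ isometrically to $\HH$ or to a cylinder \eqref{eq:fermi}; in $\HH$ use Fermi coordinates along any geodesic. The vector field $\xi=\tanh(\rho)\,\partial_\rho$ has $|\xi|\le1$ and $\operatorname{div}\xi=1$. If $D$ contains a component of $\partial Y$, that component lifts to $\{\rho=0\}$, where $\xi=0$. So there are no boundary terms in
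\[
\int_Dh^2=-2\int_Dh\,\langle\xi,\nabla h\rangle\le2\Big(\int_Dh^2\Big)^{1/2}\Big(\int_D|\nabla h|^2\Big)^{1/2}.
\]
Thus $\int_Dh^2\le4\int_D|\nabla h|^2$, and we sum over $D$.
\end{proof}

\section{From eigenvalues to chains}\label{sec:chains}

The proof of Theorem~\ref{thm:chains} has three steps. We first prove Theorem~\ref{thm:network}. We then apply it to a network on the ideal triangles and smooth the resulting functions by the heat flow. Finally we straighten their level sets, so that each function yields one chain.

\subsection{Proof of Theorem~\ref{thm:network}}

Put $\lambda=\lambda_k(V)$, $\eps=1/100$ and $K=8\eps^{-2}<10^5$. For non-empty $P\subseteq V$, let $\E_P$ be the form of the network induced on $P$. Let $N(P)\ge1$ be the number of its eigenvalues in $[0,\lambda]$, counted with multiplicity. For $\emptyset\ne A\subsetneq P$ we have $\E_P\ge\E_A\oplus\E_{P\setminus A}$, and hence
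\begin{equation}\label{eq:bracket}
N(P)\le N(A)+N(P\setminus A).
\end{equation}
A \emph{system} on $P$ is a family of functions $u_i:P\to[0,1]$ with disjoint supports, each attaining the value $1$. Its energy is $\sum_i\E_P(u_i)$. Since $\sum_iu_i^2\le1$, extending a system on $A$ by zero to $P$ raises its energy by at most
\[
c(A,P\setminus A):=\sum_{v\in A,\,w\in P\setminus A}c(v,w).
\]
As $N(V)\ge k+1$, it suffices to prove the following by induction on $|P|$:
\begin{center}
\emph{$P$ carries a system with at least $N(P)$ members and energy at most $K\lambda\mu(P)$.}
\end{center}

Write $N=N(P)$ and $M=\mu(P)$. If $N=1$, take the constant function $1$. Otherwise let $\phi_1,\dots,\phi_N$ be orthonormal eigenfunctions of $\E_P$ with eigenvalues at most $\lambda$, and let
\[
F=\sqrt{M/N}\,(\phi_1,\dots,\phi_N):P\to\R^N.
\]
Then $\E_P(F)\le\lambda M$. By orthonormality, every linear subspace $W\subseteq\R^N$ satisfies
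\begin{equation}\label{eq:iso}
\sum_{v\in P}\mu(v)\,\dist(F(v),W)^2=\frac{N-\dim W}{N}\,M .
\end{equation}
Let $\{z_1,\dots,z_r\}$ be a maximal subset of $F(P)$ with pairwise distances at least $\eps$.

\medskip\noindent\emph{Case 1: $r\ge N$.} The functions $u_i=(1-2|F-z_i|/\eps)_+$ form a system. For any pair $v,w$, at most two of them are non-zero at $v$ or $w$. So the energy is at most $8\eps^{-2}\E_P(F)\le K\lambda M$.

\medskip
From now on assume that $r<N$. Partition $P$ into non-empty cells $P_1,\dots,P_r$ by assigning each $v$ to a point $z_i$ nearest to $F(v)$. Then $|F-z_i|<\eps$ on $P_i$. Put $\alpha_i=1+|z_i|$. On $P_i$ we have $|F|\le\alpha_i\le1+\eps+|F|$, so \eqref{eq:iso} with $W=\{0\}$ gives
\begin{equation}\label{eq:mass}
\sum_i\alpha_i^2\mu(P_i)\le(2+\eps)^2M\le5M .
\end{equation}
Link two indices $i\ne j$ if $|z_i-z_j|\le4\eps\min(\alpha_i,\alpha_j)$. Call $i$ \emph{isolated} if it has no link. Let $p$ be the number of isolated indices, and let $q=r-p<N-p$ be the number of the others.

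If $i$ is isolated and $j\ne i$, then $|z_i-z_j|>4\eps(\alpha_i-|z_i-z_j|)$, so $|z_i-z_j|\ge3\eps\alpha_i$. Therefore $|F(v)-F(w)|\ge\eps\alpha_i$ for all $v\in P_i$ and $w\in P\setminus P_i$. Each pair $\{v,w\}$ meets at most two cells, so
\begin{equation}\label{eq:cut}
\sum_{i\text{ isolated}}\alpha_i^2\,c(P_i,P\setminus P_i)\le2\eps^{-2}\lambda M .
\end{equation}

Next we show that $p$ is close to $N$. Properly two-colour a spanning forest of the link graph on the non-isolated indices, and let $D$ be the smaller colour class. Then $|D|\le q/2$, and each non-isolated index is in $D$ or linked to an element of $D$. Let $W$ be spanned by the $z_i$ with $i$ isolated or in $D$. Then $\dist(F,W)\le5\eps\alpha_i$ on every cell $P_i$. By \eqref{eq:iso} and \eqref{eq:mass},
\begin{equation}\label{eq:many}
\frac{N-p}2\le N-p-\frac q2\le N-\dim W\le125\eps^2N=\frac N{80}\,.
\end{equation}
Let $s$ be the number of isolated indices $i$ with $N(P_i)\ge2$.

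\medskip\noindent\emph{Case 2: $r<N$ and $p+s\ge N$.} On each of these $s$ cells take an eigenfunction of $\E_{P_i}$ that is orthogonal to the constants and has eigenvalue at most $\lambda$. Rescale it and add a constant to get a function $h$ with maximum $1$ and minimum $-1$. Then $h_+,h_-$ form a system on $P_i$, and
\[
\E_{P_i}(h_+)+\E_{P_i}(h_-)\le\E_{P_i}(h)\le\lambda\sum_{v\in P_i}\mu(v)h(v)^2\le\lambda\mu(P_i).
\]
On each remaining isolated cell take the constant $1$. Extending all these functions by zero gives a system on $P$ with $p+s\ge N$ members. By \eqref{eq:cut} its energy is at most $(1+2\eps^{-2})\lambda M\le K\lambda M$.

\medskip\noindent\emph{Case 3: $r<N$ and $p+s<N$.} Call $i$ \emph{good} if it is isolated and $N(P_i)=1$. By \eqref{eq:many}, the number of indices that are not good is $q+s<2(N-p)\le N/20$. Applying \eqref{eq:iso} to the span of the corresponding points $z_i$ gives
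\[
\frac{19}{20}M\le\eps^2M+\sum_{i\text{ good}}\alpha_i^2\mu(P_i).
\]
So the last sum is at least $M/2$. Comparing with \eqref{eq:cut}, we find a good cell $A=P_i$ with
\[
c(A,P\setminus A)\le4\eps^{-2}\lambda\mu(A).
\]
Since $N(A)=1<N$, we have $A\ne P$, and \eqref{eq:bracket} gives $N(P\setminus A)\ge N-1$. Take the system on $P\setminus A$ provided by the induction hypothesis, extend it by zero, and add the indicator of $A$. The result has at least $N$ members, and its energy is at most
\[
K\lambda\mu(P\setminus A)+2c(A,P\setminus A)\le K\lambda M .
\]
This completes the induction. \qed

\subsection{Passing to the surface}

\begin{proposition}\label{prop:functions}
Let $Y$ be admissible with $\lambda_k(Y)\le1/8$. There are triangles $T_0,\dots,T_k\in V$ and smooth functions $U_0,\dots,U_k\ge0$ on $Y$, locally constant near $\partial Y$, such that $\sum_iU_i\le1$ and
\[
\sum_{i=0}^kE_i\lesssim\lambda_k(Y)\vol(Y),\qquad\text{where}\quad E_i=\|\nabla U_i\|^2+\int_{T_i}(1-U_i)^2 .
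\]
\end{proposition}

\begin{proof}
Let $\Delta\ge0$ be the Neumann Laplacian of $Y$, let $p_t$ be its heat kernel, and put $\lambda=\lambda_k(Y)$. Consider the form
\[
Q(f)=\langle f,(1-e^{-2\Delta})f\rangle=\frac12\iint p_2(x,y)\big(f(x)-f(y)\big)^2\,dx\,dy .
\]
By the spectral theorem, $Q(f)\le\|f\|^2$ and $Q(f)\le2\|\nabla f\|^2$. Make $V$ a network by setting $\mu(T)=\pi$ and $c(T,T')=\int_T\int_{T'}p_2$. If we identify functions on $V$ with step functions on $Y$, then the norms agree and $\E=Q$.

Let $f$ be in the span of the first $k+1$ eigenfunctions of $\Delta$. Lemma~\ref{lem:poincare} gives $\|\Pi f\|^2\ge(1-4\lambda)\|f\|^2\ge\|f\|^2/2$ and
\[
Q(\Pi f)\le2Q(f)+2\|f-\Pi f\|^2\le12\lambda\|f\|^2 .
\]
Thus $|V|>k$ and, by the min-max principle, $\lambda_k(V)\le24\lambda$. Theorem~\ref{thm:network} yields step functions $u_0,\dots,u_k\ge0$ and triangles $T_i$ such that $\sum_iu_i\le1$, $u_i=1$ on $T_i$, and $\sum_iQ(u_i)\lesssim\lambda\vol(Y)$.

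The functions $f_i=e^{-\Delta}u_i$ are smooth and non-negative, with sum at most $1$. For $x\ge0$, both $xe^{-2x}$ and $(1-e^{-x})^2$ are at most $1-e^{-2x}$. Hence
\[
\|\nabla f_i\|^2+\|f_i-u_i\|^2\le2Q(u_i).
\]
If $Y$ is closed, take $U_i=f_i$.

Otherwise fix a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. On each boundary half-collar $\{0\le\rho\le1\}$ put $U_i=\chi(\rho)f_i+(1-\chi(\rho))\bar f_i$, where $\bar f_i$ is the mean of $f_i$ over that half-collar. Elsewhere put $U_i=f_i$. Then $U_i\ge0$ and $\sum_iU_i\le1$. By \eqref{eq:fermi}, each half-collar is uniformly bi-Lipschitz to a flat cylinder of height $1$ and circumference at most $1$. It therefore satisfies the Poincar\'e inequality with a universal constant. So $\|U_i-f_i\|+\|\nabla U_i\|\lesssim\|\nabla f_i\|$, and $E_i\lesssim Q(u_i)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chains}}

Take $U_i$, $T_i$ and $E_i$ from Proposition~\ref{prop:functions}. We construct chains with
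\[
\sum_{i=0}^k\frac1{R(\A_i)\vee1}\le100\sum_{i=0}^kE_i .
\]
Call $i$ \emph{light} if $E_i<1/50$. If at most one index is light, then $k+1\le2k\le100\sum_iE_i$, and we take all chains empty. So assume that at least two indices are light. For every other index take $\A_i=\emptyset$, which contributes $1\le50E_i$.

Let $i$ be light. By Sard's theorem the critical values of $U_i$ form a compact null set, and they include the values of $U_i$ on $\partial Y$. So we can choose a finite family $\mathcal J_i$ of disjoint closed intervals in $(1/2,3/4)$, of total length $1/5$, that contain no critical value. For $J\in\mathcal J_i$ with midpoint $t_J$, put $X_{i,J}=\{U_i>t_J\}$. The sets $\{U_i>1/2\}$ are pairwise disjoint. Hence the frontiers of all the $X_{i,J}$ together form a finite union $\tau$ of disjoint smooth simple closed curves in the interior of $Y$. Apply Lemma~\ref{lem:straight} to $\tau$.

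No $X_{i,J}^*$ is empty. Indeed, otherwise part (3) of the lemma, applied to $h=(U_i-3/4)_+$, gives $\|h\|\le2\sqrt{E_i}$. Taking $L^2(T_i)$ norms in $1/4\le h+(1-U_i)$ then gives $\sqrt\pi/4\le3\sqrt{E_i}$. So $E_i\ge\pi/144>1/50$, a contradiction. Since there are two light indices, part (1) now shows that no $X_{i,J}^*$ equals $Y$. It also shows that the sets
\[
\A_i=\{X_{i,J}^*:J\in\mathcal J_i\}
\]
are pairwise disjoint chains.

It remains to bound $R(\A_i)$ from below for light $i$. We use the length-area argument behind Maskit's comparison of extremal and hyperbolic lengths \cite{Mas}. For $A\in\A_i$, let $x_A$ be the total length of the intervals $J\in\mathcal J_i$ with $X_{i,J}^*=A$. Thus $\sum_Ax_A=1/5$. Fix $A$ and a component $\gamma$ of $\partial A$. For each such $J$, the set $U_i^{-1}(J)$ is compact, misses $\partial Y$ and contains no critical point. It is therefore a product of $\partial X_{i,J}$ with $J$. By Lemma~\ref{lem:straight}(2), one of its components is an annulus consisting of one level curve homotopic to $\gamma$ for each $t\in J$. Let $\Omega_{A,\gamma}$ be the union of these annuli, one for each $J$. Different pairs $(A,\gamma)$ give disjoint sets $\Omega_{A,\gamma}$.

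Each annulus of $\Omega_{A,\gamma}$ lifts isometrically to the cylinder \eqref{eq:fermi}, and the lifts are disjoint. Every lifted level curve winds once around the cylinder, so the integral of $|\nabla\theta|$ along it is at least $1$. Moreover,
\[
\int_{\HH/\langle\gamma\rangle}|\nabla\theta|^2=\int_\R\frac{d\rho}{\ell(\gamma)\cosh\rho}=\frac\pi{\ell(\gamma)}\,.
\]
The coarea formula and the Cauchy--Schwarz inequality give
\[
x_A^2\le\Big(\int_{\Omega_{A,\gamma}}|\nabla U_i|\,|\nabla\theta|\Big)^2\le\frac\pi{\ell(\gamma)}\int_{\Omega_{A,\gamma}}|\nabla U_i|^2 .
\]
Multiplying by $\ell(\gamma)$ and summing over $(A,\gamma)$, we get $\sum_A\ell(\partial A)x_A^2\le\pi E_i$. By Cauchy--Schwarz again,
\[
\frac1{25}=\Big(\sum_Ax_A\Big)^2\le\pi E_i\,R(\A_i).
\]
Hence $1/R(\A_i)\le25\pi E_i\le100E_i$, as required. \qed

\section{Proof of the eigenvalue lower bounds}\label{sec:lower}

We first combine Theorem~\ref{thm:chains} with Neumann bracketing along a shortest separating multigeodesic, a device also used in \cite{SWY,HW}.

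\begin{lemma}\label{lem:key}
Let $0\le m<k\le n$ with $\delta_m\le1$, and let $\sigma$ realize $L_m$. There are an integer $0\le p\le k-m$ and pairwise disjoint chains $\A_1,\dots,\A_p$, each in a piece of $\sigma$, with resistances $R_i\ge1$, such that
\begin{equation}\label{eq:key}
\sum_{i=1}^p\frac1{R_i}+(k-m-p)\lesssim(n-m)\lambda_k .
\end{equation}
Moreover, for any distinct $A_1,\dots,A_j\in\bigcup_i\A_i$, the set $\sigma\cup\partial A_1\cup\dots\cup\partial A_j$ is a multigeodesic with at least $m+j+1$ pieces. In particular,
\begin{equation}\label{eq:count}
\sum_{i=1}^p|\A_i|\le n-m\qquad\text{and}\qquad\ell(\partial A_1)+\dots+\ell(\partial A_j)\ge L_{m+j}-L_m .
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda_k\ge\min\{1/8,1/(\pi C_0)\}$, take $p=0$. Assume the opposite. By Lemma~\ref{lem:incr}, cutting $S$ along $\sigma$ produces $m+1$ admissible surfaces $Y$; for $m=0$ the only one is $S$. By Neumann bracketing they have, in total, at least $k+1$ eigenvalues in $[0,\lambda_k]$. So there are integers $k_Y\ge0$ with $\sum_Yk_Y=k-m$ and $\lambda_{k_Y}(Y)\le\lambda_k$.

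A surface $Y$ of area $2\pi$ has no regions. If it had $k_Y\ge1$, Theorem~\ref{thm:chains} would give $2\le2\pi C_0\lambda_k$, contrary to our assumption. Hence $\vol(Y)\ge4\pi$ whenever $k_Y\ge1$, and
\[
\sum_{Y:\,k_Y\ge1}\vol(Y)\le2\sum_Y\big(\vol(Y)-2\pi\big)=4\pi(n-m).
\]
In each $Y$ with $k_Y\ge1$, take the $k_Y+1$ chains of Theorem~\ref{thm:chains} and set aside one of largest resistance. This leaves $k-m$ chains. Let $\A_1,\dots,\A_p$ be those among them with resistance at least $1$. Summing Theorem~\ref{thm:chains} over $Y$ gives \eqref{eq:key}.

Any two of the regions $A_1,\dots,A_j$ are nested or have disjoint interiors, so their boundary geodesics cannot cross. These geodesics are therefore equal or disjoint, and together with $\sigma$ they form a multigeodesic.

Suppose that $j_Y\ge1$ of the chosen regions lie in $Y$. In each of them pick a point that lies in no smaller chosen region and on none of the boundaries. This is possible because the smaller chosen regions are nested, and a region is the closure of its interior. The chain set aside in $Y$ is non-empty, so there is also a point of $Y$ outside all the chosen regions. For any two of these $j_Y+1$ points, some chosen region contains exactly one of them. Hence they lie in different pieces. Summing over $Y$ gives at least $m+1+j$ pieces, and \eqref{eq:count} follows.
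\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $m<k$ with $\delta_m\le1$ and take the chains of Lemma~\ref{lem:key}. Give each $A\in\A_i$ the weight $1/(R_i\,\ell(\partial A))$, so that the weights in each chain add up to $1$. List all the weights as $x_{m+1}\ge\dots\ge x_{m+q}$, and let $b_{m+1},\dots,b_{m+q}$ be the corresponding boundary lengths. By \eqref{eq:count} we have $m+q\le n$. Put $x_j=0$ for $j>m+q$. Then $x$ is allowed in \eqref{eq:H}, and its sum is $p$. Summation by parts and \eqref{eq:count} give
\begin{align*}
\sum_{i=1}^p\frac1{R_i}=\sum_{j=m+1}^{m+q}b_jx_j^2&=\sum_{j=m+1}^{m+q}(x_j^2-x_{j+1}^2)(b_{m+1}+\dots+b_j)\\
&\ge\sum_{j=m+1}^{m+q}(x_j^2-x_{j+1}^2)(L_j-L_m)=\sum_{j=m+1}^n\delta_jx_j^2 .
\end{align*}
By \eqref{eq:key} we conclude that $H_{m,k}\lesssim(n-m)\lambda_k$, which proves \eqref{eq:main}.

For \eqref{eq:trim}, let $0\le m<k$ be arbitrary and let $x$ attain $H_{0,k}$. If $\sum_{j>m}x_j\le(k-m)/2$, then $H_{0,k}\ge k-\sum_jx_j\ge(k-m)/2$. Otherwise, by Cauchy--Schwarz,
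\[
H_{0,k}\ge\sum_{j>m}\delta_jx_j^2\ge\frac{(k-m)^2}{4\sum_{j>m}1/\delta_j}\,.
\]
In both cases $H_{0,k}\ge(k-m)^2/(4gI_m(S))$. Since $\lambda_k\gtrsim H_{0,k}/g$, this gives \eqref{eq:trim}. \qed

\subsection{Proof of Theorem~\ref{thm:SWY}}

Given the chains of Lemma~\ref{lem:key}, let $B_i$ be a member of $\A_i$ with shortest boundary. Then $\ell(\partial B_i)\le|\A_i|/R_i$. Since $R_i\ge1$, \eqref{eq:count} gives
\begin{equation}\label{eq:B}
\sum_{i=1}^p\ell(\partial B_i)\le(n-m)\min\Big\{1,\ \sum_{i=1}^p\frac1{R_i}\Big\}.
\end{equation}

For the first bound take $m=0$. The multigeodesic $\tau=\bigcup_i\partial B_i$ has at least $p+1$ pieces and length at most $n$. So each piece has area and boundary length at most $4\pi g$. By Lemma~\ref{lem:parlier}, $\tau$ extends to a pants decomposition of $S$ whose curves all have length at most $4\pi g$. We now add curves of this decomposition to $\tau$. As long as there are at most $n$ pieces, some piece contains two or more pairs of pants. Adding the at most three boundary curves of one of them increases the number of pieces. After at most $k-p$ such steps there are at least $k+1$ pieces. By \eqref{eq:B} and \eqref{eq:key},
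\[
L_k\le n\sum_{i=1}^p\frac1{R_i}+12\pi g\,(k-p)\lesssim g^2\lambda_k .
\]

For the second bound assume that $L_k\le1$, and put $d=2g-2-k$. If $k\le d$, then $d\ge g-1$ and the first bound suffices. Otherwise put $m=k-d$. Then $1\le m<k$, $\delta_m\le1$ and $n-m=2d-1$.

Let $x$ attain $H_{0,k}$. If $x_m\ge1/2$, then $H_{0,k}\ge L_m/4$. If $x_m<1/2$, then $\sum_jx_j\le(m-1)+d=k-1$, so $H_{0,k}\ge1\ge L_m$. In both cases Theorem~\ref{thm:main} gives $L_m\lesssim g\lambda_k$.

Now apply Lemma~\ref{lem:key} with this $m$. If $p<k-m$, then \eqref{eq:key} gives $L_k\le1\lesssim d\lambda_k$. If $p=k-m$, then \eqref{eq:count}, \eqref{eq:B} and \eqref{eq:key} give
\[
L_k-L_m\le\sum_{i=1}^p\ell(\partial B_i)\lesssim d^2\lambda_k .
\]
Either way, $L_k\lesssim(g+d^2)\lambda_k$. \qed

\section{Heat kernel bound}\label{sec:heat}

We prove Theorem~\ref{thm:heat} by the argument of \cite[Section 5]{GLN}, with \eqref{eq:trim} in place of \eqref{eq:GLN}. The eigenfunction expansion shows that $p_t(x,x)\ge1/\vol(S)$ and that the integral in the theorem equals $\sum_{k\ge1}e^{-t\lambda_k}$. By \eqref{eq:trim},
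\[
\sum_{k=1}^ne^{-t\lambda_k}\le m+\int_0^\infty\exp\Big(-\frac{ctx^2}{I_m(S)g^2}\Big)dx\lesssim m+g\sqrt{\frac{I_m(S)}t}\,.
\]
Since $\lambda_{n+1}>1/4$ by \cite{OR}, the remaining terms add up to at most $e^{-(t-1/2)/4}\int_Sp_{1/2}(x,x)\,dx$. It is shown in \cite[Section 5]{GLN} that
\[
\int_Sp_{1/2}(x,x)\,dx\lesssim g+\sum_{\gamma\in\mathcal S}\log\Big(1+\frac1{\ell(\gamma)}\Big).
\]
As $|\mathcal S|\le3g$, Jensen's inequality bounds the last sum by $3g\log\big(1+\frac1{3g}\sum_{\gamma\in\mathcal S}1/\ell(\gamma)\big)$. By \eqref{eq:I}, the whole right-hand side is therefore $\lesssim g\log(2I(S))$. Dividing by $\vol(S)\asymp g$ finishes the proof. \qed

\section{Sharpness}\label{sec:sharp}

As in \cite{GLN,WX}, the examples are long strings of pairs of pants. Here the bottlenecks have different lengths, and the work lies in choosing their order. Throughout this section $d=n+1-k=2g-2-k$.

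\subsection{Proof of Theorem~\ref{thm:sharp}}

\emph{The surface.} Let $w_1,\dots,w_n$ be a rearrangement of $a_1,\dots,a_n$, to be chosen below. Take pairs of pants $Y_0,\dots,Y_n$. Glue $Y_{j-1}$ to $Y_j$ along one geodesic of length $w_j$ if $j$ is odd, and along two geodesics of length $w_j/2$ if $j$ is even. Call these geodesics the $j$-th \emph{interface}. Since $n$ is odd, each of $Y_0$ and $Y_n$ has two boundary curves left. Give them length $1$ and glue them to each other. The result is a closed surface $S$ of genus $g$.

The $j$ shortest interfaces show that $L_j\le a_1+\dots+a_j$. Conversely, a simple closed geodesic outside the interfaces is either a pants curve of length $1$ or crosses a collar, so its length is at least $1$. Suppose that a multigeodesic with at least $j+1$ pieces contains $q$ such geodesics. Deleting them leaves at least $j+1-q$ pieces, so the multigeodesic contains at least $j-q$ complete interfaces. Since every $a_i\le1$, its length is at least $a_1+\dots+a_j$. Hence $\delta_j=a_j$ for all $j$, whatever the rearrangement.

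For $y\in\R^{n+1}$ let $f_y$ equal $y_j$ on $Y_j$, except in the collars $\{|\rho|\le1\}$ of the interface geodesics, where we interpolate linearly in $\rho$. A half-collar of a geodesic of length $\ell$ has area $\ell\sinh1$, and $2\pi-3\sinh1>1$. Therefore
\[
\|f_y\|^2\ge|y|^2\qquad\text{and}\qquad\|\nabla f_y\|^2\le\mathcal D(y):=\sum_{j=1}^nw_j(y_j-y_{j-1})^2 .
\]
Put $m=\max\{0,k-d\}$ and $r=k-m$. Then $n-m\le2d-1$, so $H_{m,k}/d\le2\Lambda_k(S)$. By the min-max principle, it suffices to find a rearrangement and a $(k+1)$-dimensional space of vectors $y$ on which
\begin{equation}\label{eq:goal}
\mathcal D(y)\lesssim\frac{H_{m,k}}d\,|y|^2 .
\end{equation}

\medskip\noindent\emph{Grouping the interfaces.} Start from a minimizer in \eqref{eq:H} and move it along the segment towards $(1,\dots,1)$ until its sum is $r$. As $a_j\le1$, the quadratic term grows by at most twice the increase of the sum. We obtain $1\ge x_{m+1}\ge\dots\ge x_n\ge0$ with
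\[
\sum_{j>m}x_j=r\qquad\text{and}\qquad E:=\sum_{j>m}a_jx_j^2\le2H_{m,k}.
\]
We claim that there are disjoint sets $J_1,\dots,J_r\subseteq\{m+1,\dots,n\}$, each with $\sum_{j\in J_i}x_j\ge1/4$, that leave $B\ge(d-1)/2$ of these indices unused.

Let $p$ be the number of terms $x_j\ge1/4$. If $p\ge r$, take $r$ singletons, so that $B=d-1$. Otherwise take these $p$ singletons. The other $n-m-p\ge d$ terms are smaller than $1/4$ and have sum $s\ge r-p$. Going through them in decreasing order, form $r-p$ consecutive groups, each with sum in $[1/4,1/2)$. These groups use a total of at most $s/2$. Since they consist of the largest terms, they use at most half of the $n-m-p$ indices. This proves the claim.

\medskip\noindent\emph{The order.} Put $e_i=\sum_{j\in J_i}a_jx_j^2$ and $e_0=e_{r+1}=0$. For $0\le i\le r$ let $\theta_i=(e_i+e_{i+1})/(2E)$, so that $\sum_i\theta_i\le1$. Split the unused indices into possibly empty sets $K_0,\dots,K_r$ with $|K_i|\ge\lfloor B\theta_i\rfloor$. Then
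\begin{equation}\label{eq:block}
|K_i|+1\ge\max\{1,B\theta_i\}\ge(B+1)\theta_i/2\ge d\theta_i/4 .
\end{equation}
Place the numbers $a_j$ on the edges of the path $0,1,\dots,n$, with the indices in the order
\[
\{1,\dots,m\},\ K_0,\ J_1,\ K_1,\ \dots,\ J_r,\ K_r .
\]

\medskip\noindent\emph{The test space.} Let $y_0,\dots,y_{m-1}$ be arbitrary. Let $y$ equal an arbitrary constant $z_i$ on the $|K_i|+1$ vertices of the block $K_i$. Along $J_i$, let $y$ pass from $z_{i-1}$ to $z_i$ with increments proportional to the numbers $x_j$. These vectors form a space of dimension $m+r+1=k+1$. By \eqref{eq:block}, the edges in $J_1,\dots,J_r$ contribute to $\mathcal D(y)$ at most
\[
16\sum_{i=1}^re_i(z_i-z_{i-1})^2\le64E\sum_{i=0}^r\theta_iz_i^2\le\frac{256E}d\,|y|^2 .
\]
The edges in the blocks $K_i$ contribute nothing. If $m\ge1$, the first $m$ edges contribute at most $4a_m|y|^2$. In that case $r=d$, and Cauchy--Schwarz gives $E\ge a_mr^2/(n-m)\ge a_md/2$. So this contribution is at most $8E|y|^2/d$. This proves \eqref{eq:goal}. \qed

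\subsection{Optimality of Theorem~\ref{thm:SWY}}

We apply Theorem~\ref{thm:sharp} to two sequences.

First let $a_j=1/(2kd)$ for $j<k$ and $a_j=1/2$ for $j\ge k$. Then $1/2\le L_k\le1$. In \eqref{eq:H} take $x_j=1$ for $m<j<k$ and $x_j=1/d$ for $j\ge k$. This gives $H_{m,k}\le1/d$ for every $m<k$. Since $n-m\ge d$, we obtain a surface with
\[
\lambda_k\lesssim L_k/d^2 .
\]
If $k\le(2-\eps)g$, then $d\gtrsim\eps g$, so the first bound of Theorem~\ref{thm:SWY} is optimal in that range. For $k=g-1$ this surface has $\lambda_k\lesssim L_k/g^2$, so \eqref{eq:question} fails by a factor of order $g$.

Next let $a_j=1/n$ for all $j$. Then $L_k=k/n\le1$ and $H_{m,k}\le(k-m)/n$, so we obtain a surface with
\[
\lambda_k\lesssim 1/n=L_k/k .
\]
Since $k+d\ge g$, we have $\max\{k,d^2\}\gtrsim g+d^2$. Hence, for every $g$ and $k$, one of the two surfaces attains the second bound of Theorem~\ref{thm:SWY} up to a universal constant.

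\begin{thebibliography}{HMW24}

\bibitem[Bur90]{Bur} M.~Burger, \emph{Small eigenvalues of Riemann surfaces and graphs}, Math. Z. 205 (1990), 395--420.

\bibitem[Bus92]{Bus} P.~Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

\bibitem[GLN24]{GLN} R.~Gross, G.~Lachman and A.~Nachmias, \emph{A sharp lower bound on the small eigenvalues of surfaces}, arXiv:2407.21780.

\bibitem[HMW24]{HMW} B.~Hua, F.~M\"unch and T.~Wang, \emph{Cheeger type inequalities associated with isocapacitary constants on graphs}, arXiv:2406.12583.

\bibitem[HW22]{HW} Y.~He and Y.~Wu, \emph{On second eigenvalues of closed hyperbolic surfaces for large genus}, arXiv:2207.12919.

\bibitem[HWZ25]{HWZ} X.~He, Y.~Wu and H.~Zhang, \emph{Short geodesics and multiplicities of eigenvalues of hyperbolic surfaces}, arXiv:2507.10988.

\bibitem[Li26]{Li} Y.~Li, \emph{A sharp higher-order Cheeger inequality}, arXiv:2609.35369.

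\bibitem[LOT14]{LOT} J.~R.~Lee, S.~Oveis Gharan and L.~Trevisan, \emph{Multiway spectral partitioning and higher-order Cheeger inequalities}, J. ACM 61 (2014), Article 37.

\bibitem[Mas85]{Mas} B.~Maskit, \emph{Comparison of hyperbolic and extremal lengths}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 381--386.

\bibitem[OR09]{OR} J.-P.~Otal and E.~Rosas, \emph{Pour toute surface hyperbolique de genre $g$, $\lambda_{2g-2}>1/4$}, Duke Math. J. 150 (2009), 101--115.

\bibitem[Par23]{Par} H.~Parlier, \emph{A shorter note on shorter pants}, arXiv:2304.06973.

\bibitem[SWY80]{SWY} R.~Schoen, S.~Wolpert and S.-T.~Yau, \emph{Geometric bounds on the low eigenvalues of a compact surface}, Proc. Sympos. Pure Math. 36 (1980), 279--285.

\bibitem[Thu80]{Thu} W.~P.~Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1980.

\bibitem[WX21]{WX} Y.~Wu and Y.~Xue, \emph{Optimal lower bounds for first eigenvalues of Riemann surfaces for large genus}, arXiv:2103.12302.

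\end{thebibliography}

\end{document}
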